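\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\title[Permutation anticoncentration]{Permutation anticoncentration from polynomial to factorial scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ and $B$ be sets of $n$ numbers and let $S=\sum_i a_ib_{\pi(i)}$, where $\pi$ is a uniformly random permutation. Hunter, Pohoata and Zhu showed that no value of $S$ has probability above $n^{-5/2+o(1)}$, and asked for bounds that keep improving as $A$ and $B$ lose additive structure.

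We answer this question. Whenever $rs\le cn$, every point mass of $S$ is at most an absolute constant times $\sqrt{rs/n}\,E_r(A)E_s(B)$, where $E_r$ is the normalized additive energy of order $r$. This bound is optimal, reaches exponentially small probabilities, and extends to small balls of every radius. No additive hypothesis on $A$ and $B$ gives more than exponential decay. Beyond that scale we prove a second bound, nearly optimal, in terms of the multiplicative structure of $A$. In particular, for generic $A$ the largest point mass over all sets $B$ is $(n!)^{-1/2+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Permuting the coordinates of a vector with $n$ distinct entries gives $n!$ points. How many of them can lie on a hyperplane whose coefficients are also distinct, and how does the answer depend on the arithmetic of the entries and the coefficients? In probabilistic terms, we are given $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$, and we study
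\[S=\sum_{i=1}^n a_ib_{\pi(i)},\]
where $\pi$ is a uniformly random permutation of $[n]$. For a complex random variable $Z$ and $\delta\ge0$, write $Q_\delta[Z]=\sup_z\P[|Z-z|\le\delta]$ and $Q[Z]=Q_0[Z]$.

Pawlowski \cite{Paw} found the sharp bound on $Q[S]$, of order $1/n$, when the $a_i$ are distinct reals and the $b_i$ are reals that are not all equal. The case of two sets was treated independently by Hunter, Pohoata and Zhu \cite{HPZ} and by Do, Nguyen, Phan, Tran and Vu \cite{DNPTV}. We quote the version from \cite{DNPTV}, which has one logarithm fewer.

\begin{thm}[\cite{DNPTV,HPZ}] \label{thm:old}
If $A$ and $B$ are sets of $n\ge2$ real numbers, then $Q[S]\lesssim n^{-5/2}\log n$.
\end{thm}

Arithmetic progressions show that the exponent is best possible, whereas a generic pair has $Q[S]=1/n!$. Hunter, Pohoata and Zhu \cite[Section~3]{HPZ} asked for strengthenings of their results that become arbitrarily strong as the additive structure of $A$ and $B$ decreases, and for the right way to measure that structure. We give two answers, one down to the exponential scale and one beyond it.

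To state the first, for a multiset $A$ of $n$ complex numbers and $\alpha\ge0$ we define
\[E_r(A,\alpha)=n^{-2r}\,\#\bigl\{(i_1,\ldots,i_{2r})\in[n]^{2r}: |a_{i_1}+\cdots+a_{i_r}-a_{i_{r+1}}-\cdots-a_{i_{2r}}|\le\alpha\bigr\}.\]
Thus $E_r(A)=E_r(A,0)$ is the additive energy of order $r$, normalized to be a probability.

\begin{thm} \label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $A$ and $B$ be multisets of $n$ complex numbers, let $\alpha,\beta\ge0$, and let $r,s$ be positive integers with $rs\le cn$.
\begin{enumerate}
\item[(i)] If $E_1(A,\alpha)\le1/2$ and $E_1(B,\beta)\le1/2$, then
\[Q_{\alpha\beta}[S]\lesssim\sqrt{\frac{rs}{n}}\;E_r(A,\alpha)\,E_s(B,\beta).\]
\item[(ii)] If instead $\eta=\max\{E_r(A,\alpha),E_s(B,\beta)\}\le c$, then the same bound holds with $\eta^{cn/(rs)}$ added to the right-hand side.
\end{enumerate}
The implied constants are absolute; in particular, they do not depend on $r$ or $s$.
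\end{thm}

The hypothesis of (i) holds for all sets when $\alpha=\beta=0$. Part (ii) allows almost all entries to coincide, and we explain in Section~\ref{sec:remarks} how it implies the multiset bound of \cite{HPZ}.

For context, consider a sum $\sum_i a_i\xi_i$ with independent uniform $\xi_i\in\{0,1\}$. Erd\H{o}s \cite{Erd} bounded its point masses by $O(n^{-1/2})$ for nonzero $a_i$, and S\'ark\"ozy and Szemer\'edi \cite{SS} obtained $O(n^{-3/2})$ for distinct $a_i$. Hal\'asz \cite{Hal} generalized both results: the factor $n^{-1/2}$ may be multiplied by a normalized energy of any fixed order. Theorem~\ref{thm:main} says that a permutation sum gains such a factor from \emph{each} of the two sets. Here are three special cases.
\begin{itemize}
\item If $|a_i-a_j|>1$ and $|b_i-b_j|>1$ for all $i\ne j$, then $S$ lies in any given unit disc with probability $O(n^{-5/2})$.
\item If the $r$-fold sums of $A$ are distinct up to reordering, and likewise the $s$-fold sums of $B$, then $Q[S]\lesssim_{r,s}n^{-r-s-1/2}$. For two Sidon sets the bound is $O(n^{-9/2})$.
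\item If $A$ is linearly independent over $\Q$, then $E_r(A)\le r!/n^r$. Taking $r=\lfloor cn\rfloor$ and $s=1$ gives $Q[S]\le e^{-\Omega(n)}$ for every set $B$.
\end{itemize}
The closest earlier result is the inverse theorem of \cite{DNPTV}. It applies when $Q[S]\ge n^{-O(1)}$ and places most of the products $(a_i-a_j)(b_k-b_l)$ in a small generalized arithmetic progression. That paper also has small-ball estimates for coefficients of polynomial type or with large least common denominator. Berger, Berkowitz, Devlin and Vu \cite{BBDV} proved small-ball estimates down to order $n^{-3/2}$ when one of the sets is separated.

Additive information cannot take us past the exponential scale. If $\tau$ is transcendental and
\[A=\{\tau,\ldots,\tau^n\},\qquad B=\{\tau^{n+1},\ldots,\tau^{2n}\},\]
then $A\cup B$ satisfies no linear relation over $\Q$. Yet $S$ takes at most $\binom{3n}{n}$ values, so $Q[S]\ge8^{-n}$. The cause is multiplicative, and we measure it as follows. For a set $A\subset\C\setminus\{0\}$, let $g(A)$ be the least $g$ for which there is a non-archimedean absolute value $\|\cdot\|$ on $\C$ such that no number occurs more than $g$ times among the ratios $\|a_i\|/\|a_j\|$ with $i\ne j$.

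\begin{thm} \label{thm:fact}
There is an absolute constant $C$ such that, for all sets $A\subset\C\setminus\{0\}$ and $B\subset\C$ of size $n\ge2$,
\[Q[S]\le\left(\frac{C\,g(A)\log^4n}{n}\right)^{n/2}.\]
\end{thm}

Recall that a non-archimedean absolute value on a subfield of $\C$ extends to $\C$. The $2$-adic absolute value therefore shows that $g(A)=1$ when $A=\{2^\lambda:\lambda\in\Lambda\}$ for a Sidon set $\Lambda$ of integers. We also have $g(A)=1$ when the $a_i$ are algebraically independent, since the numbers $\|a_i\|$ can then be prescribed freely. In both cases, \emph{every} hyperplane with distinct coefficients contains at most $(n!)^{1/2+o(1)}$ of the points $(a_{\pi(1)},\ldots,a_{\pi(n)})$.

We also prove a version of Theorem~\ref{thm:main} modulo a prime, with $E_r$ defined by equality in $\F_p$.

\begin{thm} \label{thm:modp}
There is an absolute constant $c>0$ such that, if $p$ is prime and $A,B\subseteq\F_p$ have size $n\ge3$, then for all positive integers $r,s$ and all $z\in\F_p$,
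\[\left|\P[S=z]-\frac1p\right|\lesssim\sqrt{\frac{rs}{n}}\;E_r(A)E_s(B)+e^{-cn/(rs)}.\]
\end{thm}

In particular, $Q[S]\le1/p+O(n^{-5/2})$. The analogous problem for $b_i\in\{0,1\}$ was studied in \cite{PS,NTV} in connection with Graham's rearrangement conjecture.

Let us explain in what sense Theorems~\ref{thm:main} and~\ref{thm:fact} are tight. Fix $r$ and $s$. Every set $A$ has $n^{-r}\le E_r(A)\le n^{-1}$. Given $n\le N\le n^r$ and $n\le N'\le n^s$, a first moment calculation for random subsets gives $A\subseteq[N]$ and $B\subseteq[N']$ of size $n$ with $E_r(A)\asymp_r1/N$ and $E_s(B)\asymp_s1/N'$. Then $S$ is an integer with variance $O(n(NN')^2)$, so
\[Q[S]\gtrsim_{r,s}n^{-1/2}E_r(A)E_s(B).\]
Thus Theorem~\ref{thm:main} is sharp for all possible orders of magnitude of the two energies. The range $rs\le cn$ is sharp too. If $n$ is a square and $A=B=\{x+y\sqrt2:x,y\in[\sqrt n]\}$, then $E_r(A)\asymp1/(rn)$ and $Q[S]\gtrsim n^{-3}$, so the bound fails when $rs/n\to\infty$.

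For Theorem~\ref{thm:fact}, let $A$ be any set and choose disjoint $A_1,A_2\subset A$ of size $m=\lfloor n/2\rfloor$. Take $B=A_1\cup(t-A_2)$ with $t$ large, adding one more point if $n$ is odd. Suppose that $T(\sigma)=\sum_{a\in A_1}a\,\sigma(a)$ takes $R$ values on the bijections $\sigma\colon A_1\to A_2$. On the $(m!)^2$ permutations that pair $A_1$ with $t-A_2$ and $A_2$ with $A_1$, the sum $S$ is a constant plus $T(\sigma')-T(\sigma)$. By Cauchy--Schwarz,
\[Q[S]\ge\frac{(m!)^2}{R\cdot n!}\ge\frac{m!}{n!}=(n!)^{-1/2-o(1)}.\]
So no set $A$ admits an exponent better than $1/2$. Now let $\log n\le g\le n$ and $A=\{2^\lambda:\lambda\in\Lambda\}$, where $\Lambda$ is a random $n$-subset of $[N]$ and $N=\lceil n^2/g\rceil$. A Chernoff bound gives $g(A)\lesssim g$ with positive probability, while $R\le\binom{2N+m}{m}$. Hence $Q[S]\ge(c'g/n)^{n/2}$ for an absolute constant $c'>0$, and the dependence on $g(A)$ is sharp apart from the logarithm.

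\smallskip

The proofs are in Section~\ref{sec:proofs}. The main ingredient for Theorem~\ref{thm:main} is an elementary estimate for the large spectrum of a product of two independent random variables (Lemma~\ref{lem:spectrum}). It takes the place of the incidence geometry in \cite{HPZ}. Theorem~\ref{thm:fact} is proved by an encoding argument on the ultrametric tree of $B$, and Theorem~\ref{thm:modp} uses Sz\H{o}nyi's theorem on directions \cite{Sz}.

\subsection*{Notation} We write $[N]=\{1,\ldots,N\}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that are absolute unless subscripts indicate otherwise. All random variables take finitely many values. For a complex random variable $Z$ we put $\phi_Z(\xi)=\E\,e^{\mathrm{i}\re(\xi Z)}$. The closed unit disc is $\D$, and integrals over subsets of $\C$ are taken with respect to area.

Throughout, $X$ is the difference of two independent uniform samples from $A$, and $Y$ is an independent difference of two such samples from $B$. We write $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ for independent copies. The functions $\phi_X$, $\phi_Y$ and $\phi_{XY}$ take values in $[0,1]$.

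\section{Proofs} \label{sec:proofs}

We start with some standard properties of concentration functions. Covering a disc by smaller discs gives $Q_{K\delta}[Z]\lesssim_KQ_\delta[Z]$, and adding an independent variable to $Z$ does not increase $Q_\delta[Z]$.

\begin{fact} \label{fact:esseen}
Let $Z$ be a complex random variable and let $Z'$ be an independent copy.
\begin{enumerate}
\item[(a)] $Q_1[Z]\lesssim\int_\D|\phi_Z|$.
\item[(b)] If $\phi_Z\ge0$, then $\int_{2\D}\phi_Z\lesssim Q_1[Z]$. In general, $\int_{2\D}|\phi_Z|^2\lesssim Q_1[Z]$.
\item[(c)] $Q_1[Z-Z']\lesssim\P[|Z-Z'|\le1]$.
\item[(d)] If $\P[|X|>1]\ge1/2$, then $Q_1[X_1+\cdots+X_r]\lesssim r^{-1/2}$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is Esseen's inequality \cite{Ess}. Part (b) follows from the identity $\int_\C\phi_Z(\xi)e^{-|\xi|^2/2}\,d\xi=2\pi\,\E\,e^{-|Z|^2/2}$, applied to $Z$ and to $Z-Z'$. For (c), tile the plane by squares of diameter $1$, and let $p_j$ be the probability that $Z$ lies in the $j$th square. Then $Q_1[Z-Z']\lesssim\sum_jp_j^2\le\P[|Z-Z'|\le1]$ by Cauchy--Schwarz. Finally, (a) and Jensen's inequality bound the left side of (d) by a constant times
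\[\int_\D e^{-r(1-\phi_X)}\le\sup_{|x|>1}\int_\D e^{-r(1-\cos\re(\xi x))/2}\,d\xi\lesssim r^{-1/2}.\qedhere\]
\end{proof}

The next two propositions compare $S$ with a single product of independent variables. The first is a form of an inequality of Roos \cite{Roos} (see also \cite[Theorem~4.1]{DNPTV}). We give a short proof, starting from the random transpositions used in \cite{HPZ}.

\begin{prop} \label{prop:roos}
If $n\ge2$, then $|\phi_S|\le\exp(-n(1-\phi_{XY})/48)$.
\end{prop}
\begin{proof}
Fix $\xi$ and let $m=\lfloor n/2\rfloor\ge n/3$. For independent uniform permutations $\pi,\pi'$ and $l\in[m]$, put
\[\Delta_l=(a_{\pi(2l-1)}-a_{\pi(2l)})(b_{\pi'(2l-1)}-b_{\pi'(2l)}),\qquad\theta_l=\frac{1-\cos\re(\xi\Delta_l)}{4}\in[0,1/2].\]
Let $\Theta=\sum_l\theta_l$ and $G(\lambda)=\E\,e^{-\lambda\Theta}$. The sum $\sum_ia_{\pi(i)}b_{\pi'(i)}$ has the law of $S$. This remains true if, independently for each $l$, we swap $\pi'(2l-1)$ and $\pi'(2l)$ with probability $1/2$. Averaging over the swaps first gives
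\[|\phi_S(\xi)|\le\E\prod_{l=1}^m(1-2\theta_l)^{1/2}\le G(1).\]

To sample $(\pi,\pi')$ conditionally on the values $\pi(1),\pi(2),\pi'(1),\pi'(2)$, we may take an unconditioned sample and move these values into place by four transpositions. This changes at most five of the $\theta_l$, and so changes $\Theta$ by less than $3$. Hence, for $\lambda\ge0$,
\[-G'(\lambda)=m\,\E[\theta_1e^{-\lambda\Theta}]\ge m\,\E[\theta_1]\,e^{-3\lambda}G(\lambda).\]
Integrating gives $G(1)\le\exp(-m\,\E[\theta_1]/4)$. Finally, $\E[\theta_1]\ge(1-\phi_{XY}(\xi))/4$, because samples with a repeated index contribute nothing to $1-\phi_{XY}(\xi)$.
\end{proof}

\begin{prop} \label{prop:jensen}
If $U=X_1+\cdots+X_r$ and $V=Y_1+\cdots+Y_s$, then $\phi_{UV}\ge\phi_{XY}^{rs}$.
\end{prop}
\begin{proof}
Two applications of Jensen's inequality give
\[\phi_{UV}(\xi)=\E[\phi_X(\xi V)^r]\ge\bigl(\E\,\phi_X(\xi V)\bigr)^r=\bigl(\E[\phi_Y(\xi X)^s]\bigr)^r\ge\phi_{XY}(\xi)^{rs}.\qedhere\]
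\end{proof}

We now come to the main lemma. Its model is the observation that $vA+uB$ has $\gtrsim|A||B|$ elements when $u$ is the diameter of $A$ and $v$ is the smallest gap in $B$. Pohoata \cite{Poh} used this to count the distinct values of $S$. We need $u$ and $v$ to retain a Fourier bias, so we cannot take extreme values. Instead we sort one variable by size and the other by local spacing, and look for two biased pairs of pieces in increasing position.

\begin{lem} \label{lem:spectrum}
Let $U$ and $V$ be independent complex random variables, and put $f=Q_1[U]$ and $f'=Q_1[V]$. If $0<\eps\le1$ and $f,f'\le\eps^3/40$, then
\[\area\{\xi\in2\D:|\phi_{UV}(\xi)|\ge\eps\}\lesssim\eps^{-13}ff'.\]
\end{lem}
\begin{proof}
Let $K=\lceil4/\eps\rceil\le5/\eps$. Order the atoms of $U$ by modulus and cut its law into $K$ consecutive pieces of mass $1/K$, splitting atoms where necessary. Let $U_1,\ldots,U_K$ have the normalized laws of these pieces. Since $f<1/K$, we have
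\begin{equation} \label{eq:U}
Q_1[U_i]\le Kf,\qquad\text{and}\qquad|U_{i'}|\ge\max\{1,|U_i|\}\quad\text{whenever }i<i'.
\end{equation}

Next let $L=\lfloor\eps^2/(8Kf')\rfloor\ge1$ and $\theta=1/(KL)$, so that $8f'/\eps^2\le\theta\le16f'/\eps^2$. We cut the law of $V$ into $KL$ \emph{clusters} of mass $\theta$. At each step, choose a closed disc of least radius that contains remaining mass at least $\theta$, and remove mass exactly $\theta$ from it. The radii are nondecreasing, and they exceed $1$ because $\theta>f'$. Group the clusters into $K$ consecutive batches of $L$ clusters. Let $V_j$ have the normalized law of the $j$th batch, and let $\gamma_j$ be the last radius in that batch. When this radius was chosen, no disc of radius $\gamma_j/2$ had remaining mass as large as $\theta$. Therefore
\begin{equation} \label{eq:V}
Q_{3\gamma_j}[V_{j'}]\lesssim K\theta\quad\text{whenever }j<j'.
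\end{equation}
Choose a uniformly random cluster in the $j$th batch, and let $D_j$ be the difference of two independent samples from it. Then
\begin{equation} \label{eq:D}
|D_j|\le2\gamma_j\qquad\text{and}\qquad\P[|D_j|\le1]\le f'/\theta\le\eps^2/8.
\end{equation}
We take all the variables $U_i$, $V_j$, $D_j$ to be independent.

Suppose that $|\phi_{UV}(\xi)|\ge\eps$. Since $\phi_{UV}=K^{-2}\sum_{i,j}\phi_{U_iV_j}$, at least $\eps K^2/2\ge2K$ pairs $(i,j)$ satisfy $|\phi_{U_iV_j}(\xi)|\ge\eps/2$. Two of these pairs have the same value of $i-j$. Thus the set in the lemma is covered by at most $K^3$ sets of the form
\[\Gamma=\bigl\{\xi\in2\D:|\phi_{U_iV_j}(\xi)|\ge\eps/2\text{ and }|\phi_{U_{i'}V_{j'}}(\xi)|\ge\eps/2\bigr\},\qquad i<i',\ j<j'.\]
It suffices to prove that $\area\Gamma\lesssim\eps^{-10}ff'$.

Sample $u$ and $v$ independently from the laws of $U_{i'}$ and $D_j$, and let $\xi\in\Gamma$. By Cauchy--Schwarz, $\E_u|\phi_{V_{j'}}(\xi u)|^2\ge\eps^2/4$. Applying Cauchy--Schwarz to the choice of $U_i$ and of the cluster, we also get
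\[\eps^2/4\le|\phi_{U_iV_j}(\xi)|^2\le\phi_{U_iD_j}(\xi)\le\E_v|\phi_{U_i}(\xi v)|.\]
By \eqref{eq:D}, the values $|v|>1$ contribute at least $\eps^2/8$ to the last expectation. It follows that $\E_v[\mathbf 1_{|v|>1}|\phi_{U_i}(\xi v)|^2]\ge\eps^4/64$, and hence
\[\E_{u,v}\bigl[\mathbf 1_{|v|>1}\,|\phi_{vU_i+uV_{j'}}(\xi)|^2\bigr]\ge\eps^6/256.\]
Integrating over $\Gamma$ and using Fact~\ref{fact:esseen}(b), we find fixed values $u,v$ with $|v|>1$ such that
\[\eps^6\area\Gamma\lesssim Q_1[vU_i+uV_{j'}].\]

If $|vU_i+uV_{j'}-z|\le1$, then \eqref{eq:U} and \eqref{eq:D} give
\[\Bigl|V_{j'}-\frac zu\Bigr|\le\frac{|v||U_i|+1}{|u|}\le2\gamma_j+1\le3\gamma_j.\]
By \eqref{eq:V}, this has probability $O(K\theta)$. Given $V_{j'}$, the variable $U_i$ must lie in a disc of radius $1/|v|<1$, which has probability at most $Kf$. So $Q_1[vU_i+uV_{j'}]\lesssim K^2\theta f\lesssim\eps^{-4}ff'$, as required.
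\end{proof}

A variant of Hal\'asz's level set argument turns this into a moment estimate.

\begin{lem} \label{lem:moment}
There is an absolute constant $c_0\in(0,1/2)$ with the following property. Let $U,V$ be independent with $\phi_{UV}\ge0$, put $f=Q_1[U]$ and $f'=Q_1[V]$, and suppose that $F=\max\{f,f'\}\le c_0$. Then for every real $k\ge14$,
\[\int_{\D\cap\{\phi_{UV}\ge F^{1/4}\}}\phi_{UV}^k\lesssim\frac{ff'}{\sqrt k}.\]
\end{lem}
\begin{proof}
If $c_0\le40^{-4}$, then Lemma~\ref{lem:spectrum} applies to every $\eps\in[F^{1/4},1]$. In particular, the set $\Gamma=\{\xi\in2\D:\phi_{UV}(\xi)\ge1/2\}$ has area $O(ff')$, so for small $c_0$ it does not contain $\D$.

The function
\[\nu(\xi)=\sqrt{1-\phi_{UV}(\xi)}=\bigl(\tfrac12\,\E|1-e^{\mathrm{i}\re(\xi UV)}|^2\bigr)^{1/2}\]
is continuous, even and subadditive. Let $0<\delta\le1/\sqrt2$. For each of the $\gtrsim1/\delta$ integers $j\ge0$ with $(3j+1)\delta\le1/\sqrt2$, the intermediate value theorem gives $\xi_j\in\D$ with $\nu(\xi_j)=3j\delta$. On the translate $\xi_j+\{\xi\in\D:\nu(\xi)\le\delta\}$, the function $\nu$ is within $\delta$ of $3j\delta$. These translates are therefore disjoint subsets of $\Gamma$, and each has area $O(\delta ff')$. Together with Lemma~\ref{lem:spectrum}, this shows that
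\[\area\{\xi\in\D:\phi_{UV}(\xi)\ge\max(\eps,F^{1/4})\}\lesssim\eps^{-13}\sqrt{1-\eps}\;ff'\qquad(0<\eps<1).\]
So the integral is at most a constant times $ff'\int_0^1k\eps^{k-14}\sqrt{1-\eps}\,d\eps\lesssim ff'/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ or $\beta$ is zero, we may replace it by a small positive number without changing the energies in the statement. After rescaling, we may thus assume that $\alpha=\beta=1$. Put
\[W=\sqrt{rs/n}\,E_r(A,1)E_s(B,1)\qquad\text{and}\qquad N=\lfloor n/192\rfloor,\]
and note that $n\ge1/c$ is large. A sum of $r$ elements of $A$ takes at most $\binom{n+r}{r}\le(2e/c)^{cn}$ values, so $E_r(A,1)\ge(2e/c)^{-cn}$. The same holds for $E_s(B,1)$. For small $c$ it follows that
\begin{equation} \label{eq:absorb}
e^{-N/16}\lesssim W.
\end{equation}

In case (i), let $r'=\max\{r,r_0\}$ and $s'=\max\{s,r_0\}$, where $r_0$ is a large absolute constant chosen before $c$. In case (ii), let $r'=r$ and $s'=s$. Define
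\[U=X_1+\cdots+X_{r'},\qquad V=Y_1+\cdots+Y_{s'},\qquad k=\frac{N}{r's'}\asymp\frac n{rs},\]
and let $f,f',F$ be as in Lemma~\ref{lem:moment}. For small $c$ we have $k\ge14$. Fact~\ref{fact:esseen}(c) gives $f\lesssim E_r(A,1)$ and $f'\lesssim E_s(B,1)$, so $ff'/\sqrt k\lesssim W$. In case (i) we have $F\le c_0$ by Fact~\ref{fact:esseen}(d). In case (ii) we have $F\lesssim\eta\le c$, so $F\le\min\{c_0,\eta^{1/2}\}$.

Since $e^{-2(1-x)}\le x$ for $x\in[1/2,1]$, Propositions~\ref{prop:roos} and~\ref{prop:jensen} give
\[|\phi_S|\le\phi_{XY}^{2N}+e^{-2N}\le\phi_{UV}^k\,\phi_{XY}^N+e^{-2N}.\]
We integrate over $\D$, treating the region $\phi_{UV}\ge F^{1/4}$ by Lemma~\ref{lem:moment}. By Fact~\ref{fact:esseen}(a) and \eqref{eq:absorb},
\begin{equation} \label{eq:split}
Q_1[S]\lesssim W+F^{k/4}\int_\D\phi_{XY}^N.
\end{equation}
In case (ii) the last term is $O(\eta^{k/8})$, which finishes the proof.

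In case (i), write $\phi_{XY}(\xi)^N=\E\prod_{l=1}^N\phi_X(\xi Y_l)$. By the Chernoff bound, with probability at least $1-e^{-N/16}$ there are at least $N/4\ge r'$ indices $l$ with $|Y_l|>1$. If $I$ is a set of $r'$ such indices, then the AM--GM inequality and Fact~\ref{fact:esseen}(b) give
\[\int_\D\prod_{l=1}^N\phi_X(\xi Y_l)\,d\xi\le\frac1{r'}\sum_{l\in I}\int_\D\phi_U(\xi Y_l)\,d\xi\lesssim\sup_{|y|>1}Q_1[yU]\le f.\]
The same argument applies with $A$ and $B$ exchanged, so $\int_\D\phi_{XY}^N\lesssim\min\{f,f'\}+e^{-N/16}$. Since
\[F^{k/4}\min\{f,f'\}=F^{k/4-1}ff'\lesssim ff'/\sqrt k,\]
the right side of \eqref{eq:split} is $O(W)$.
\end{proof}

We turn to Theorem~\ref{thm:fact}. Fix an absolute value $\|\cdot\|$ that attains $g=g(A)$, and let $\ell=\lfloor\log_2n\rfloor$. We build a rooted tree whose nodes are subsets of $B$, with root $B$. If a node $T$ has diameter $d>0$ with respect to $\|\cdot\|$, then $\|b-b'\|<d$ is an equivalence relation on $T$, and its classes are the children of $T$. As in the heavy path decomposition \cite{ST}, we declare one largest child of each such node to be \emph{heavy} and the others to be \emph{light}.

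Let $P$ be the set of pairs $(b,d)$ such that $b$ lies in a light child of a node of diameter $d$. A light child has at most half the size of its parent, so each $b$ occurs in at most $\ell$ pairs. Two distinct elements $b,b'$ lie in different children of the smallest node containing both, and this node has diameter $\|b-b'\|$. This gives the following two properties.
\begin{enumerate}
\item[(P1)] If $\|b-b'\|=d>0$, then $(b,d)\in P$ or $(b',d)\in P$.
\item[(P2)] If $\|b-b'\|<d$, then $(b,d)\in P$ if and only if $(b',d)\in P$.
\end{enumerate}

\begin{defn}
A \emph{turn} is a triple $(i,b,d)$ with $i\in[n]$ and $(b,d)\in P$. Its \emph{index} is $i$ and its \emph{height} is $\|a_i\|d$. For $J\subseteq[n]$, a vector $y\in B^J$ \emph{makes} this turn if $i\in J$ and $y_i=b$. A \emph{link} is an ordered pair of turns with equal heights and different indices. We say that $y$ is \emph{unlinked} if it does not make both turns of any link.
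\end{defn}

Given two elements of $P$, there are at most $g$ pairs of indices that complete them to a link. So the number of links is at most
\[L=gn^2\ell^2.\]
A link specifies two coordinates of a vector, so an unordered family of $\Theta(n)$ links costs a factor of about $\sqrt{L/n}$ per coordinate. The next lemma shows that the unlinked coordinates cost little more than this.

\begin{lem} \label{lem:unlinked}
For all $J\subseteq[n]$ and $z\in\C$, the equation $\sum_{i\in J}a_iy_i=z$ has at most
\[(n+1)e^{2n}\ell^n(L/n)^{|J|/2}\]
unlinked solutions $y\in B^J$.
\end{lem}
\begin{proof}
For each height $h$, choose an index with the largest number of turns of height $h$, and call it the \emph{leader} at $h$. Let $Z_h$ be the number of turns of height $h$ whose index is not the leader. By the choice of the leader, each of these turns is the first member of at least $Z_h$ links. Thus
\begin{equation} \label{eq:Z}
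\sum_hZ_h^2\le L.
\end{equation}

An unlinked solution $y$ makes at most $n\ell$ turns, and their heights are distinct. Its \emph{list} is the sequence $(h_1,i_1),(h_2,i_2),\ldots$ of their heights and indices, ordered so that $h_1>h_2>\cdots$.

We claim that distinct unlinked solutions $y,y'$ have different lists, and that at the first position where the lists differ, both have an entry and the two heights are equal. Indeed, let $h=\max_i\|a_i(y_i-y_i')\|>0$. Since $\sum_ia_i(y_i-y_i')=0$, the ultrametric inequality shows that the maximum is attained at two different indices $i$ and $i'$. By (P2), the lists have the same entries of height greater than $h$. By (P1), each of $(h,i)$ and $(h,i')$ occurs in one of the lists. Neither list contains both, which proves the claim.

Going through the list of $y$ in order, \emph{mark} position $t$ if $i_t$ is not the leader at $h_t$ and has not occurred at an earlier marked position. At most $|J|$ positions are marked. The \emph{code} of $y$ is the sequence of turns made at the marked positions. Note that an entry of the code records the value $y_{i_t}$ as well as $h_t$ and $i_t$.

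Fix a set $M\subseteq[n\ell]$ of size $q$, and let $y\ne y'$ be unlinked solutions whose set of marked positions is $M$. We show that their codes differ, and that the first differing entries have the same height. Let $t$ be the first position where their lists differ, with entries $(h_t,i_t)$ and $(h_t,i_t')$. If the codes differ at a position before $t$, there is nothing to prove. Otherwise it suffices to show that $t\in M$. We may assume that $i_t$ is not the leader at $h_t$. If $t\notin M$, then $i_t$ occurred at an earlier marked position, so $y_{i_t}=y'_{i_t}$. But then $(h_t,i_t)$ is also in the list of $y'$, which is impossible since $i_t\ne i_t'$.

Thus the solutions with marked set $M$ correspond to the leaves of the tree of prefixes of their codes. This tree has depth $q$. The edges leaving any vertex are labelled by turns of a single height $h$, and there are at most $Z_h$ of them. The heights along a path are distinct, so by \eqref{eq:Z} and AM--GM, the product of the out-degrees along any path from the root to a leaf is at most $(L/q)^{q/2}$. (We read this as $1$ when $q=0$.) A random walk down the tree reaches each leaf with probability at least $(L/q)^{-q/2}$, so there are at most $(L/q)^{q/2}$ leaves.

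The number of unlinked solutions is therefore at most
\[\sum_{q=0}^{|J|}\binom{n\ell}{q}\Bigl(\frac nq\Bigr)^{q/2}\Bigl(\frac Ln\Bigr)^{q/2}.\]
To finish, use $L\ge n$, $\binom{n\ell}{q}\le\ell^nn^q/q!$ and $(n/q)^q\le n^q/q!\le e^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
We count all solutions $y\in B^n$ of $\sum_ia_iy_i=z$, whether or not they come from permutations. For each solution, choose a maximal family of links whose turns are made by $y$ and whose pairs of indices are disjoint. If the family has $m$ links, there are at most $L^m/m!\le e^n(L/n)^m$ possibilities for it. The family determines $2m$ coordinates of $y$. By maximality, the other $n-2m$ coordinates form an unlinked solution of the remaining equation. Summing over $m$ and applying Lemma~\ref{lem:unlinked}, we see that there are at most
\[(n+1)^2e^{3n}\ell^n(L/n)^{n/2}=(n+1)^2e^{3n}(gn\ell^4)^{n/2}\]
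solutions. Dividing by $n!\ge(n/e)^n$ proves the theorem.
\end{proof}

In $\F_p$ we cannot sort by size. As a substitute we use a theorem of Sz\H{o}nyi \cite{Sz}: any $m\le p$ points of $\F_p^2$, not all on a line, determine at least $(m+3)/2$ directions. Selecting a good dilate from a set of ratios of differences is a standard step in sum-product arguments; see for example \cite{GK}.

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
In this proof $\phi_Z(\xi)=\E\,e^{2\pi\mathrm{i}\xi Z/p}$ for $\xi\in\F_p$. Propositions~\ref{prop:roos} and~\ref{prop:jensen} hold with the same proofs. Let $U=X_1+\cdots+X_r$ and $V=Y_1+\cdots+Y_s$. Their largest atoms are at $0$ and have masses $f=E_r(A)\le1/3$ and $f'=E_s(B)\le1/3$. Put $\nu=\sqrt{1-\phi_{UV}}$ and $\Gamma=\{\xi:\nu(\xi)^2\le1/32\}$. We first show that
\begin{equation} \label{eq:Gamma}
|\Gamma|\le18pff'+4.
\end{equation}

Let $\xi$ be uniform in $\Gamma$, and define
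\[\psi(u)=\E_\xi[1-\phi_V(\xi u)],\qquad\psi'(v)=\E_\xi[1-\phi_U(\xi v)].\]
Then $\E\,\psi(U)=\E\,\psi'(V)\le1/32$. By Markov's inequality, the sets $A'=\{\psi\le1/16\}$ and $B'=\{\psi'\le1/16\}$ satisfy $|A'|\ge1/(2f)>1$ and $|B'|\ge1/(2f')>1$. The square roots of $\psi$ and $\psi'$ are even and subadditive. So for all $u\in A'-A'$ and $v\in B'-B'$ we have $\psi(u),\psi'(v)\le1/4$, and therefore
\[\P[vU+uV=0]=\frac1p\sum_{\xi\in\F_p}\phi_U(\xi v)\phi_V(\xi u)\ge\frac{|\Gamma|}p\bigl(1-\psi(u)-\psi'(v)\bigr)\ge\frac{|\Gamma|}{2p}.\]
Apply Sz\H{o}nyi's theorem to $A'\times B'$, or to a non-collinear subset of size $p$ if $|A'||B'|>p$. It shows that these pairs $(u,v)$ represent at least $\min\{1/(8ff'),p/2\}$ directions. For different directions, the events $vU+uV=0$ meet only in the event $U=V=0$. One of them therefore has probability at most $9ff'+2/p$, which proves \eqref{eq:Gamma}.

The average of $\phi_{UV}$ is $\P[UV=0]\le2/3$, so $\Gamma\ne\F_p$. For $0<\delta\le1/36$, let $T_\delta=\{\xi:\nu(\xi)\le\delta\}$ and $j=\lfloor1/(6\delta)\rfloor\ge6$. The $j$-fold sumset of $T_\delta$ lies in $\Gamma$, so the Cauchy--Davenport theorem gives $j(|T_\delta|-1)\le18pff'+3$. The left side is either $0$ or at least $6$, and hence $|T_\delta|-1\lesssim\delta pff'$. Finally, $\nu^2\le rs(1-\phi_{XY})$, so $|\phi_S|\le e^{-k\nu^2}$ with $k=n/(48rs)$. Fourier inversion now gives
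\[\left|\P[S=z]-\frac1p\right|\le\frac1p\sum_{\xi\ne0}e^{-k\nu(\xi)^2}\lesssim ff'\int_0^{1/36}k\delta^2e^{-k\delta^2}\,d\delta+e^{-k/36^2}\lesssim\frac{ff'}{\sqrt k}+e^{-k/36^2}.\qedhere\]
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

The results of \cite{HPZ} are stated in terms of $M(A)=\sum_i(i-1)^2\mu_i$, where $\mu_1\ge\mu_2\ge\cdots$ are the multiplicities of a real multiset $A$. Theorem~\ref{thm:main}(ii) recovers their multiset bound as follows. It is shown in \cite[Section~2]{HPZ} that $A$ contains $m$ copies of a set of size $\ell\ge2$ with $m\ell^3\ge M(A)/\log n$. A sum of $t$ uniform samples from such a set has atoms of mass $O(1/(\ell\sqrt t))$; see \cite{BBDV}. Taking $r=\lceil n\log^2n/(m\ell)\rceil$, the Chernoff bound therefore gives $E_r(A)\lesssim1/(\ell\log n)$. Choose $s$ in the same way for $B$. If $M(A)M(B)\ge n^{3+\eps}$, then $n/(rs)\ge n^{\eps/4}$ for large $n$, so the extra term in (ii) is negligible. We obtain
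\[Q[S]\lesssim_\eps\frac{n^{1/2}\log n}{\sqrt{M(A)M(B)}},\]
which implies \cite[Theorem~1.3]{HPZ}. We do not know whether the extra term in (ii) can always be omitted. Our argument also loses constant factors, so it does not give the leading constant $12/\sqrt{2\pi}$ conjectured in \cite{HPZ} for two sets.

At the factorial scale, small $g(A)$ is a sufficient condition, and we do not claim that it is necessary. It uses only one absolute value at a time, so it gives nothing when $A$ consists of the square roots of the first $n$ primes. The following question would cover that example.

\begin{ques}
Suppose that the products $a_ia_j$ with $i<j$ are linearly independent over $\Q$. Is $Q[S]\le n^{-\Omega(n)}$ for every set $B$ of $n$ complex numbers?
\end{ques}

\begin{thebibliography}{99}
\bibitem{BBDV} A. Berger, R. Berkowitz, P. Devlin and V. Vu, \emph{Anti-concentration with respect to random permutations}, arXiv:2601.04384.
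\bibitem{DNPTV} V. H. Do, H. H. Nguyen, K. H. Phan, T. Tran and V. H. Vu, \emph{The anti-concentration phenomenon with respect to random permutations}, arXiv:2512.21779.
\bibitem{Erd} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.
\bibitem{Ess} C. G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{5} (1966), 210--216.
\bibitem{GK} A. A. Glibichuk and S. V. Konyagin, \emph{Additive properties of product sets in fields of prime order}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43} (2007), 279--286.
\bibitem{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.
\bibitem{HPZ} Z. Hunter, C. Pohoata and D. G. Zhu, \emph{A Hal\'asz-type theorem for permutation anticoncentration}, arXiv:2601.06019.
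\bibitem{NTV} H. H. Nguyen, T. Tran and V. H. Vu, \emph{Anti-concentration and Graham's rearrangement problem in finite abelian groups}, arXiv:2610.40712.
\bibitem{Paw} B. Pawlowski, \emph{The fraction of an $S_n$-orbit on a hyperplane}, arXiv:2002.08535.
\bibitem{PS} H. T. Pham and L. Sauermann, \emph{On Graham's rearrangement conjecture}, arXiv:2602.15797.
\bibitem{Poh} C. Pohoata, \emph{Distinct permutation dot products}, arXiv:2601.12445.
\bibitem{Roos} B. Roos, \emph{New inequalities for permanents and hafnians and some generalizations}, arXiv:1906.06176.
\bibitem{SS} A. S\'ark\"ozy and E. Szemer\'edi, \emph{\"Uber ein Problem von Erd\H{o}s und Moser}, Acta Arith. \textbf{11} (1965), 205--208.
\bibitem{ST} D. D. Sleator and R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.
\bibitem{Sz} T. Sz\H{o}nyi, \emph{Around R\'edei's theorem}, Discrete Math. \textbf{208/209} (1999), 557--575.
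\end{thebibliography}
\end{document}
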